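\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gurses}{G\"{u}rses}
\newcommand{\rf}[1]{\mbox{$^{#1}$}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{When \gurses' Type (b) Transformations are Isometries, and When
They are Not}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hauser and Ernst asked whether spacetimes related by a \gurses\ type (b)
transformation have isometric extensions. We show that they need not, even
if they are analytic and flat, and that the neighborhood-isometry asserted
by those authors can also fail: a type (b) transformation carries the whole
of Minkowski space, through vacuum spacetimes, into a curved plane wave. We
then prove global theorems in place of the local one. The members of a type
(b) family are isometric if all are timelike geodesically complete, and they
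have one maximal development if all are globally hyperbolic vacuum spacetimes
with compact Cauchy surfaces. Finally, we determine the type (b) equivalence
classes of smooth metrics on every manifold, and those of analytic metrics
and of vacuum metrics on $\R^n$.
\end{abstract}

\section{Introduction}

The type (b) symmetries found by M.\ \gurses\rf{1} have been regarded both
as a possible source of new vacuum solutions and as mere changes of
coordinates. C.\ G.\ Torre and I.\ M.\ Anderson\rf{2} supported the second
view with their classification of infinitesimal symmetries. I.\ Hauser and
F.\ J.\ Ernst\rf{3} took up the finite transformations. They stated the
theorem that spacetimes related by one are {\em neighborhood-isometric}, and
they asked whether such spacetimes are isometric or have isometric
extensions. They suggested examining analytic metrics, two dimensions, and
the zeros of the generating vector field. We know of no later answer.

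This paper has three objectives. The first is to obtain global isometry, or
a common extension, under natural hypotheses (Theorem 1). The second is to
determine exactly which metrics are related by a type (b) transformation
(Theorem 2). The third is to show that the question of Ref.\ 3 has a negative
answer in general, and that the hypotheses of Theorem 1 cannot be dropped
(Theorem 3). Our examples also show that the theorem of Ref.\ 3 is false as
stated, although the lemma on which it rests is correct. The faulty step is
identified in Sec.\ III.

Several of our tools have precedents. A type (b) family is an integrable
homotopy in the sense of Haefliger, and Theorem 2(i) is in the spirit of his
and Pasternack's work on foliations;\rf{4} our proof is direct. Parts (ii)
and (iii) of Theorem 1 extend to varying metrics some arguments known for
Killing fields.\rf{5} Lemma 3 is a local adaptation of the gluing
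construction of Mao and Tao,\rf{6} and we claim no novelty for it.

\section{Definition of the Type (b) Transformations}

A {\em spacetime} is a connected Hausdorff manifold of dimension $n\geq 2$,
without boundary, with a Lorentzian metric. Everything is $C^\infty$, and
{\em vacuum} means Ricci-flat with $n\geq3$. The manifold $M$ is oriented,
and the parameter $\epsilon$ ranges over an interval $J$ containing $0$.

\begin{description}
\item[Definition:] A {\em type (b) family} on $M$ consists of coframes
(tetrads) $e^b(\epsilon)$ and functions $a^b(\epsilon)$, smooth on
$J\times M$, such that
\begin{equation}
\partial e^b/\partial\epsilon=-da^b-\omega^b{}_c\,a^c , \label{tetrad}
\end{equation}
where $de^b=-\omega^b{}_c\wedge e^c$ and $\omega_{bc}=-\omega_{cb}$. Its
{\em members} are the metrics $g(\epsilon)=\eta_{bc}\,e^b\otimes e^c$, and
its {\em generator} is $\ba(\epsilon)=a^b\mathbf{e}_b$, where
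$\{\mathbf{e}_b\}$ is the dual frame. The family is {\em rigid} if the $a^b$
do not depend on $\epsilon$.
\end{description}
References 1 and 3 count both rigid and non-rigid families as type (b).

Let $\nabla\ba$ be the endomorphism $X\mapsto\nabla_X\ba$. Equation
(\ref{tetrad}) says that $\partial e^b/\partial\epsilon=-e^b\circ\nabla\ba$,
and so
\begin{equation}
\partial g/\partial\epsilon=-\mathcal{L}_{\ba}\,g . \label{metric}
\end{equation}
Conversely, let $g(\epsilon)$ and $\ba(\epsilon)$ satisfy Eq.\
(\ref{metric}), and let an orthonormal frame of $g(0)$ be given. At each
point solve the linear equation
$\partial\mathbf{e}_b/\partial\epsilon=\nabla_{\mathbf{e}_b}\ba$. Equation
(\ref{metric}) keeps $g(\mathbf{e}_b,\mathbf{e}_c)$ constant, and the dual
coframe satisfies Eq.\ (\ref{tetrad}) with $a^b=e^b(\ba)$. We therefore call
any solution of Eq.\ (\ref{metric}) a type (b) family, and we use tetrads
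only to verify rigidity.

\begin{description}
\item[Definition:] Let $\K$ be one of the following classes: all metrics,
vacuum metrics, analytic metrics, analytic vacuum metrics. Here a metric is
analytic if it is so in some atlas compatible with the smooth structure. We
write $g\sim h$ {\em within} $\K$ if some type (b) family with all its
members in $\K$ has $g(0)=g$ and $g(1)=h$. If no class is named, the first
is meant.
\end{description}
Each class is preserved by pullback under local diffeomorphisms. If
$\sigma(\epsilon)$ is smooth, then $g(\sigma(\epsilon))$ is a family with
generator $\sigma'(\epsilon)\ba(\sigma(\epsilon))$. Families can thus be
reversed, made stationary near their ends, and joined. Hence $\sim$ is an
equivalence relation within each class.

\section{Chain-Isometric Spacetimes}

In Ref.\ 3, the metrics $g$ and $h$ are neighborhood-isometric at $x$ if
some neighborhood of $x$ with the metric $g$ is isometric to some
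neighborhood of $x$ with the metric $h$. They are neighborhood-isometric if
this holds for all $x$. The proof given there takes the relation at $x$ to
be transitive. However, the isometries need not fix $x$, so the domain of a
composite of two of them need not contain $x$. The following notion is
transitive by construction.

\begin{description}
\item[Definitions:] Two oriented spacetimes {\em overlap} if there is an
orientation-preserving isometry between nonempty open subsets of them.
They are {\em chain-isometric within} $\K$ if they are the ends of a finite
sequence of oriented spacetimes in $\K$, each of which overlaps the next. An
{\em extension} of a spacetime is any spacetime in which it embeds
isometrically as an open subset, not necessarily a proper one.
\end{description}
Within the analytic class, chain-isometry means that each spacetime is an
analytic continuation of the other.

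\begin{description}
\item[Theorem 1:] Let $g(\epsilon)$ be any type (b) family on $M$.
\begin{itemize}
\item[(i)] Any two members are chain-isometric through members of the
family. All members embed isometrically as open subsets of one connected
Lorentzian manifold, which may fail to be Hausdorff.
\item[(ii)] Suppose that $M$ is compact, or that every member is timelike
geodesically complete. Then there is a smooth family of diffeomorphisms
$\phi(\epsilon)$ of $M$ with $\phi(0)=1_M$ and
$\phi(\epsilon)^*g(\epsilon)=g(0)$.
\item[(iii)] Suppose that every member is a globally hyperbolic vacuum
spacetime with compact Cauchy surfaces. Then the maximal globally hyperbolic
developments of the members are all isometric. In particular, the members
have a common vacuum extension.
\end{itemize}

\item[Theorem 2:] Let $g$ and $h$ be Lorentzian metrics on $M$.
\begin{itemize}
\item[(i)] If $M$ is compact, then $g\sim h$ if and only if $h=\phi^*g$ for
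a diffeomorphism $\phi$ isotopic to $1_M$. If $M$ is noncompact, then
$g\sim h$ if and only if $g$ and $h$ are homotopic through Lorentzian
metrics.
\item[(ii)] If $M=\R^n$, then $g\sim h$ within $\K$ if and only if $g$ and
$h$ are chain-isometric within $\K$.
\item[(iii)] Any two vacuum metrics on $\R^n$ are related by $\sim$ within
the vacuum class. So are the Kruskal metrics of any two positive masses.
\end{itemize}

\item[Theorem 3:] There are {\em rigid} type (b) families of each of the
following kinds.
\begin{itemize}
\item[(i)] $M=\R^n$ for any $n\geq2$, and $J=\R$. The family is analytic on
$J\times M$, every member is flat, and the generator has no zeros. For no
$\epsilon\neq0$ do $g(0)$ and $g(\epsilon)$ have isometric extensions.
\item[(ii)] $M=\R^4$ and $J=[0,3]$. Every member is a globally hyperbolic
vacuum spacetime, $g(0)$ is the whole of Minkowski space, and $g(3)$ is not
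flat.
\item[(iii)] $M=\R^n$ for any $n\geq3$, and $J=\R$. Every member except
$g(1)$ is geodesically complete, $g(0)$ is Minkowski space, and $g(2)$ is
not flat.
\item[(iv)] $M=(1,2)\times T^3$ and $J=[0,2]$. The family is analytic and
vacuum, and no nonempty open subsets of $(M,g(0))$ and $(M,g(2))$ are
isometric. The same holds on the compact slab $[1,2]\times T^3$.
\end{itemize}
\end{description}

Flat metrics are always neighborhood-isometric, so Theorem 3(i) answers the
question of Ref.\ 3 negatively even where the conclusion of its theorem
holds. Parts (ii), (iii) and (iv) contradict that theorem. Minkowski space
is complete and so has no proper extension. Hence part (ii) shows that
Theorem 1(iii) needs compact Cauchy surfaces, and part (iii) shows that
Theorem 1(ii) fails if a single member is allowed to be incomplete.

\section{Formulation of Three Lemmas}

\begin{description}
\item[Definition:] For a type (b) family, let $\phi(\epsilon,\epsilon_0)$
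send $x(\epsilon_0)$ to $x(\epsilon)$, where $x(\cdot)$ is any solution of
$dx/d\epsilon=\ba(\epsilon,x)$ that is defined between these two values. Let
$D(\epsilon,\epsilon_0)\subset M$ be the domain of this map.
\end{description}
The set $D(\epsilon,\epsilon_0)$ is open, and it contains any given compact
set when $\epsilon$ is close enough to $\epsilon_0$. The first statement
below is the lemma of Ref.\ 3 in invariant form.

\begin{description}
\item[Lemma 1:] The map $\phi(\epsilon,\epsilon_0)$ is an
orientation-preserving isometry of $(D(\epsilon,\epsilon_0),g(\epsilon_0))$
onto $(D(\epsilon_0,\epsilon),g(\epsilon))$. Conversely, if $F_\epsilon$ is
a smooth family of local diffeomorphisms of $M$ into a spacetime $(N,h)$,
then $F_\epsilon^*h$ is a type (b) family.

\item[Lemma 2:] A noncompact $M$ has an open cover $U_0,\dots,U_n$ with the
following property. If $A$ is closed in $M$ and lies in one of the $U_j$,
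then $1_M$ is isotopic, through embeddings of $M$ in itself, to an embedding
whose image misses $A$.

\item[Lemma 3:] Any two oriented vacuum spacetimes of dimension $n$ both
overlap some third oriented vacuum spacetime.
\end{description}

\section{Proof of the Lemmas}

\subsection*{Lemma 1}

With $\phi=\phi(\epsilon,\epsilon_0)$, Eq.\ (\ref{metric}) gives
$$\partial_\epsilon(\phi^*g)
=\phi^*(\partial_\epsilon g+\mathcal{L}_{\ba}g)=0 .$$
Orientation is preserved by continuity in $\epsilon$. For the converse, put
$\ba=-(dF_\epsilon)^{-1}\partial_\epsilon F_\epsilon$. Then
$\partial_\epsilon(F_\epsilon^*h)=-\mathcal{L}_{\ba}(F_\epsilon^*h)$.

\subsection*{Lemma 2}

We use the following standard fact.\rf{7} A connected noncompact manifold
contains a closed polyhedron $Z$ of positive codimension such that, for each
neighborhood of $Z$, the identity is isotopic through embeddings to an
embedding with image in that neighborhood.

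Triangulate $M$, and suppose that $U_0,\dots,U_{j-1}$ cover the
$(j-1)$-skeleton. The uncovered part of each open $j$-simplex is compact, so
it lies in a smooth open $j$-cell with compact closure in that open simplex.
Thin tubular neighborhoods of these cells form a locally finite family of
disjoint, relatively compact open sets, each diffeomorphic to $\R^n$. Let
$U_j$ be their union. By induction we obtain a cover of $M$.

A closed set $A\subset U_j$ meets each of these copies of $\R^n$ in a
compact set. A compactly supported isotopy of the copy moves this compact
set into a small ball disjoint from $Z$. By local finiteness, these
isotopies combine into an isotopy $\psi_t$ of diffeomorphisms of $M$, and
$\psi_1(A)$ is a closed set disjoint from $Z$. Choose an isotopy of
embeddings $\chi_t$ from $1_M$ with
$\chi_1(M)\subset M\setminus\psi_1(A)$. Then $\psi_t^{-1}\circ\chi_t$ is the
required isotopy.

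\subsection*{Lemma 3}

Let $m=n-1$. Write initial data on a subset of $\R^m$ as $u=(q,k)$, where
$\delta_{ij}+q_{ij}$ is the metric and $k_{ij}$ is the second fundamental
form. The vacuum constraints are
$$\Phi(u):=\left(R+(\operatorname{tr}k)^2-|k|^2,\;
\operatorname{div}k-d\operatorname{tr}k\right)=0 .$$
Under the invertible substitution
$\tilde q_{ij}=q_{ij}-q_{ll}\delta_{ij}$, and likewise for $k$, their
linearization at $u=0$ is
$$\Phi'(0)u=(\partial_i\partial_j\tilde q_{ij},\;\partial_j\tilde k_{ij}).$$

{\em A right inverse.} Following Ref.\ 6, we invert $\Phi'(0)$ with control
of supports. Let $\mathcal{W}$ be the closed convex cone $x^m\geq|x^1|$.
Choose a smooth function $\chi$ on the unit sphere, with integral $1$ and
support in $\mathcal{W}$, and put
$$E_{ij}(x)=\chi(x/|x|)\,x^ix^j/|x|^m .$$
By homogeneity $\partial_jE_{ij}=\chi\,x^i/|x|^m$, so
$\partial_i\partial_jE_{ij}$ is the Dirac measure at $0$. For compactly
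supported $f=(f_0,f_1,\dots,f_m)$ define $Sf=(q,k)$ by
\begin{equation}
\tilde q_{ij}=E_{ij}*f_0,\qquad
\tilde k_{ij}=\partial_l\left(E_{il}*f_j+E_{jl}*f_i-E_{ij}*f_l\right).
\end{equation}
Differentiation gives $\Phi'(0)Sf=f$. If $f$ is supported in $\mathcal{W}$,
then so is $Sf$.

Let $\Omega=(-4,4)^{m-1}\times(2,3)$. Choose a smooth function $\zeta$,
equal to $1$ on $\Omega$, with compact support in $\{x^m>1\}$, and an open
ball $B$ containing this support. Fix an integer $s>m/2$. Let $X$ be the
space of $f\in H^s(\R^m)$ supported in $\overline B$, and let
$Y=H^{s+2}(B)\times H^{s+1}(B)$. The kernel $E_{ij}$ and its first
derivatives are locally integrable. Its second derivatives are homogeneous
distributions of degree $-m$, smooth away from $0$, and so have bounded
Fourier transforms. Hence $S:X\to Y$ is bounded. Since $H^s(B)$ is a Banach
algebra, $\Phi$ is a smooth map from a neighborhood of $0$ in $Y$ to
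$H^s(B)$.

{\em Gluing.} In each of the given spacetimes, choose positively oriented
coordinates $(t,x)$ in which the metric is Minkowskian at the origin. Let
$(q_\pm,k_\pm)$ be the data induced on $t=0$, with the normal pointing
toward increasing $t$. After the metrics are multiplied by $\lambda^{-2}$
and the coordinates are dilated, the data become
$$u_\pm(x)=\left(q_\pm(\lambda x),\,\lambda k_\pm(\lambda x)\right).$$
As $\lambda\to0$, they tend to $0$ with all derivatives on a neighborhood of
$\overline B$. Let $\beta(x^1)$ be smooth, equal to $0$ for $x^1\leq-1$ and
to $1$ for $x^1\geq1$. Put $u_*=\beta u_++(1-\beta)u_-$, and define
\begin{equation}
T(f)=\zeta\,[\,f-\Phi(u_*+Sf)\,],\qquad f\in X .
\end{equation}
Its derivative is $T'(f)=\zeta\,[\Phi'(0)-\Phi'(u_*+Sf)]\,S$. For small $r$
and then small $\lambda$, we have $\|T'(f)\|\leq1/2$ on the ball
$\|f\|\leq r$, and $\|T(0)\|\leq r/4$. The iterates $T^N(0)$ therefore
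converge to a fixed point $f$ inside this ball. The data $u=u_*+Sf$ satisfy
$\Phi(u)=0$ on $\Omega$.

On $\operatorname{supp}\zeta\setminus\mathcal{W}$ we have $|x^1|>1$, so
$\Phi(u_*)=0$ there. By induction every iterate is supported in
$\mathcal{W}$, and hence so are $f$ and $Sf$. Thus $u=u_\pm$ on the part of
$\Omega$ where $\pm x^1>3$.

{\em Smoothness.} We use the parameter trick.\rf{8} For small $y\in\R^m$,
let $T_y$ be obtained from $T$ by translating $\zeta$ and $u_*$ through $y$.
The map $(y,f)\mapsto T_y(f)$ is smooth. The corresponding translate of $f$
is a fixed point of $T_y$, and it depends continuously on $y$ in $X$. By the
implicit function theorem it depends smoothly on $y$. Evaluation at a point
is a bounded functional on $X$, so $f$ is smooth, and therefore so is $u$.

{\em Evolution.} Smooth solutions of the constraints have vacuum
developments, and two developments of the same data are isometric near the
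initial surface.\rf{9} Take a development of $(\Omega,u)$, orient it by the
normal followed by the coordinates $x$, and multiply its metric by
$\lambda^2$. The result overlaps both given spacetimes.

\section{Proof of the Theorems}

\subsection*{Theorem 1}

(i) By Lemma 1, each member overlaps all members with nearby parameters.
Compactness of a parameter interval then gives a finite chain.

Next take one copy $M_\epsilon$ of $(M,g(\epsilon))$ for each $\epsilon$,
and identify $x\in M_{\epsilon_0}$ with
$\phi(\epsilon,\epsilon_0)(x)\in M_\epsilon$ whenever the latter is defined.
Two points are identified exactly when they lie on one integral curve. So
this is an equivalence relation, and it identifies no two points of the same
copy. The identifications are isometries between open sets. The quotient is
therefore a Lorentzian manifold, possibly non-Hausdorff, in which each copy
is an open subset. It is connected because of the chains just found.

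(ii) By Lemma 1 it is enough to show that every integral curve of $\ba$ is
defined on all of $J$. For compact $M$ this is standard, so assume timelike
completeness.

We first observe that a nonempty subset of a spacetime is the whole
spacetime if it contains every timelike geodesic that meets it. Indeed, any
two sufficiently close points are joined by timelike geodesics to a common
third point, and the spacetime is connected.

Fix $\epsilon_0$ and write $\phi_\epsilon=\phi(\epsilon,\epsilon_0)$. Let
$I$ be a compact interval that is a neighborhood of $\epsilon_0$ in $J$, and
let $O$ be the open set of points whose integral curves, started at
$\epsilon_0$, exist on $I$. Choose $I$ so small that $O$ is not empty. Let
$p\in O$, and let $v$ be a $g(\epsilon_0)$-timelike vector at $p$. Then
$d\phi_\epsilon v$ is $g(\epsilon)$-timelike, so
\begin{equation}
c(\epsilon,s)=\exp^{g(\epsilon)}_{\phi_\epsilon(p)}(s\,d\phi_\epsilon v)
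\end{equation}
is defined and smooth on $I\times\R$.

Suppose that $c(\epsilon_0,s)$ first leaves $O$ at $s=s_0>0$. Isometries
preserve geodesics, so $c(\epsilon,s)=\phi_\epsilon(c(\epsilon_0,s))$ for
$0\leq s<s_0$. For those $s$ we therefore have
$$\partial c/\partial\epsilon=\ba(\epsilon,c)\quad\mbox{on } I .$$
By continuity this equation also holds at $s_0$. But it then says that
$c(\epsilon_0,s_0)\in O$, a contradiction. Our observation now gives $O=M$.

Thus each $\phi_\epsilon$ with $\epsilon\in I$ is an isometric embedding of
$(M,g(\epsilon_0))$ in $(M,g(\epsilon))$. Since $g(\epsilon_0)$ is timelike
complete, the image contains every timelike geodesic that meets it, and so
it is $M$. Hence an integral curve defined at any one value in $I$ is
defined throughout $I$. Finitely many such intervals cover any compact
subinterval of $J$, which proves (ii).

(iii) A globally hyperbolic spacetime has a smooth spacelike Cauchy surface
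$\Sigma$, and it is diffeomorphic to $\R\times\Sigma$ with the slices as
Cauchy surfaces.\rf{10} Choose such a $\Sigma$ for $g(\epsilon_0)$. It is
compact and connected. For $\epsilon$ near $\epsilon_0$, the map
$\phi(\epsilon,\epsilon_0)$ is an isometry on a neighborhood of $\Sigma$.
The image $\Sigma'$ of $\Sigma$ is spacelike for $g(\epsilon)$ and carries
the same initial data.

We claim that $\Sigma'$ is a Cauchy surface of $g(\epsilon)$. Cutting off
$\ba$ shows that a diffeomorphism of $M$ takes $\Sigma$ to $\Sigma'$. So the
two sides of $\Sigma'$ are the two components of $M\setminus\Sigma'$, and
neither has compact closure. Since $\Sigma'$ is connected and spacelike, all
future-directed timelike curves cross it in the same sense. None can
therefore meet it twice.

Now let $t$ be the first coordinate of a splitting $\R\times\Sigma''$ for
$g(\epsilon)$, and choose $t_0$ with $|t|<t_0$ on $\Sigma'$. The sets
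$\{t>t_0\}$ and $\{t<-t_0\}$ are connected, and the remainder of $M$ is
compact. These two sets must then lie in different components of
$M\setminus\Sigma'$. Every inextendible timelike curve meets both, so it
meets $\Sigma'$. This proves the claim.

By the theorem of Choquet-Bruhat and Geroch,\rf{9} the maximal globally
hyperbolic development is determined up to isometry by the data on any one
Cauchy surface. Its isometry class is thus locally constant in $\epsilon$,
and hence constant.

\subsection*{Theorem 2}

(i) The compact case follows from Theorem 1(ii) and Lemma 1. Let $M$ be
noncompact. A type (b) family is a homotopy, so only the converse needs
proof.

Let $g_t$, $0\leq t\leq1$, be a homotopy from $g$ to $h$, which we may take
to be smooth. Let $\rho_0,\dots,\rho_n$ be a partition of unity subordinate
to the cover of Lemma 2. Put $G_{-1}=g$, and define Lorentzian metrics $G_j$
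pointwise by
\begin{equation}
G_j(x)=g_{\rho_0(x)+\cdots+\rho_j(x)}(x),\qquad j=0,\dots,n .
\end{equation}
Then $G_n=h$, and $G_{j-1}=G_j$ outside the support of $\rho_j$. Lemma 2
supplies an embedding $F$ of $M$ in itself, isotopic to $1_M$, whose image
misses that support. By Lemma 1,
$$G_{j-1}\sim F^*G_{j-1}=F^*G_j\sim G_j .$$
Therefore $g\sim h$.

(ii) Necessity is Theorem 1(i). For sufficiency, let $(N,G)$ be an oriented
spacetime in $\K$. Any two orientation-preserving embeddings
$\iota,\iota':\R^n\to N$ are isotopic through embeddings. To see this,
shrink $\R^n$ into its unit ball and use the theorem that
orientation-preserving embeddings of a closed ball in a connected oriented
manifold of the same dimension are isotopic.\rf{11} By Lemma 1,
$\iota^*G\sim\iota'^*G$ within $\K$.

Thus $(N,G)$ determines a single equivalence class of metrics on $\R^n$.
Overlapping spacetimes determine the same class, because the embedding may
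be taken inside the overlap. The class determined by $(\R^n,g)$ contains
$g$, and likewise for $h$. This proves (ii).

(iii) The first assertion follows from (ii) and Lemma 3. For the second,
write the Kruskal metric of mass $\mu$ as $\mu^2g_1$ on $M=\R^2\times S^2$.
Corvino\rf{12} constructed smooth time-symmetric vacuum data on $\R^3$ that
coincide outside a compact set with Schwarzschild data of positive mass.
Scale this mass to $1$, and let $(\R^4,G)$ be a globally hyperbolic
development.

For a small disc $\Delta$ about a suitable point of $\R^2$, the region
$(\Delta\times S^2,g_1)$ embeds isometrically in $(\R^4,G)$. Shrinking
$\R^2$ into $\Delta$ and applying Lemma 1, we obtain an embedding
$\iota:M\to\R^4$ with $\mu^2g_1\sim\iota^*(\mu^2G)$ within the vacuum class,
for every $\mu>0$. All the metrics $\mu^2G$ are related within that class by
the first assertion. A type (b) family pulls back under $\iota$ to a type
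(b) family, so all the metrics $\mu^2g_1$ are related as well.

\subsection*{Theorem 3}

(i) Write $n$-dimensional Minkowski space as $\mathbb{C}\times\R^{n-2}$,
with coordinates $(w,z)$. On $M=\R^2\times\R^{n-2}$ define
\begin{equation}
F_\epsilon(s,\theta,z)=\left(e^{s+i\theta}+\epsilon\,\xi(\theta),\;z\right),
\qquad \xi(\theta)=\theta-\tfrac{i}{2}e^{2i\theta}.
\end{equation}
Since $\xi'=2\cos\theta\;e^{i\theta}$ is a real multiple of $e^{i\theta}$,
the Jacobian of $F_\epsilon$ is $e^{2s}$ for every $\epsilon$. Let
$F^b_\epsilon$ be its Minkowskian components, and put
$$e^b=dF^b_\epsilon,\qquad a^b=-\partial F^b_\epsilon/\partial\epsilon .$$
The connection forms vanish, and Eq.\ (\ref{tetrad}) holds. The family is
rigid, analytic and flat. The real part of $\xi$ vanishes only at
$\theta=0$, where $\xi=-i/2$, so the generator has no zeros.

The map $F_0$ is the universal covering of the region $w\neq0$. In contrast,
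$F_\epsilon$ is onto when $\epsilon\neq0$. For given $w$ and large $\theta$,
the number $w-\epsilon\xi(\theta)$ is nonzero, and its continuous argument
has a finite limit as $\theta\to+\infty$. This argument minus $\theta$ must
therefore take a value in $2\pi\mathbb{Z}$. At such a $\theta$ we have
$w-\epsilon\xi(\theta)=e^{s+i\theta}$ for some real $s$.

We next show that $(M,g(0))$ has no proper extension $N$. If it had, a
convex neighborhood of a boundary point of $M$ would contain a geodesic
$\gamma:[0,1+\kappa]\to N$, with $\kappa>0$, such that
$\gamma([0,1))\subset M$ and $\gamma(1)\notin M$. The straight line
$F_0\circ\gamma$ must reach $w=0$ at parameter $1$, since otherwise $\gamma$
would continue in $M$. So $w=(1-\tau)w_0$ along it, where $\tau$ is the
parameter and $w_0\neq0$.

Alter the $w$-component of the initial velocity to obtain the lines
$$w=(1-\tau\pm i\sigma\tau)\,w_0,\qquad\sigma>0 .$$
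These avoid $w=0$ and lift to geodesics of $M$ that start at $\gamma(0)$.
As $\sigma\to0$, their points at $\tau=1+\kappa$ converge in $N$ to
$\gamma(1+\kappa)$, for both signs. They also converge in $M$, to two points
whose values of $\theta$ differ by $2\pi$. This is impossible because $N$ is
Hausdorff.

If $g(0)$ and $g(\epsilon)$ had isometric extensions, there would
consequently be an isometric embedding $j$ of $(M,g(\epsilon))$ in
$(M,g(0))$. Then $F_0\circ j$ and $F_\epsilon$ would be local isometries of
one connected spacetime into Minkowski space, and so would differ by a
Poincar\'e transformation. For $\epsilon\neq0$ this cannot be, since
$F_\epsilon$ is onto and $F_0\circ j$ is not.

\medskip
Parts (ii) and (iii) use a common construction on $M=\R^2\times\R^{n-2}$.
Let $u$ and $v$ be functions on $J\times\R^2$ that are affine in $\epsilon$
and satisfy $du\wedge dv\neq0$ for each $\epsilon$. Let $P_A$,
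$A=1,\dots,n-2$, be positive functions on $J\times\R^2$ that are locally
functions of $u$ alone. With a dot for $\partial/\partial\epsilon$, put
$$e^\pm=\frac{du\pm dv}{\sqrt2},\qquad e^A=P_A\,dz^A,\qquad
a^\pm=-\frac{\dot u\pm\dot v}{\sqrt2},\qquad a^A=0 ,$$
so that $\ba=-\dot u\,\partial_u-\dot v\,\partial_v$ and
\begin{equation}
g(\epsilon)=2\,du\,dv+\sum_AP_A^2\,(dz^A)^2 . \label{wave}
\end{equation}
Up to antisymmetry, the only nonzero connection forms are
$\omega^A{}_\pm=\mathbf{e}_\pm(\log P_A)\,e^A$. Equation (\ref{tetrad})
reduces to $\dot e^\pm=-da^\pm$ and $\dot P_A=-\ba(P_A)$. The first is
immediate, and both sides of the second equal $P_A'\dot u$. The family is
therefore type (b), and it is rigid.

The metric (\ref{wave}) is a plane wave in Rosen form. It is flat exactly
where all the $P_A''$ vanish, and it is vacuum exactly where
$\sum_AP_A''/P_A=0$.

(ii) With coordinates $(\tau,y)$ on $\R^2$, take
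\begin{equation}
u=e^y(\sinh\tau+\epsilon\cosh\tau)-\epsilon,\qquad v=y-\epsilon\tau .
\end{equation}
In the global coordinates $(\tau,v)$ we have
$u+\epsilon=e^v\psi_\epsilon(\tau)$, where
$$2\psi_\epsilon(\tau)=(\epsilon+1)e^{(\epsilon+1)\tau}
+(\epsilon-1)e^{(\epsilon-1)\tau}.$$
This function has a positive derivative. Its range is $\R$ for
$0\leq\epsilon<1$ and $(0,\infty)$ for $\epsilon\geq1$. So $(u,v)$ is a
diffeomorphism onto the plane in the first case, and onto the half-plane
$u>-\epsilon$ in the second.

Choose a smooth function $f(u)\not\equiv0$ supported in $(-3,-2)$. Let $p_1$
and $p_2$ be the solutions of
$$p_1''=fp_1,\qquad p_2''=-fp_2$$
that equal $1$ for $u\geq-2$. Take $f$ so small that $p_A>1/2$ for
$u\geq-3$. Define
$$P_A=1\quad(\epsilon<2),\qquad P_A=p_A(u)\quad(\epsilon>1).$$
The two prescriptions agree for $1<\epsilon<2$, where $u>-2$, so the $P_A$
are smooth. Every member is vacuum, $g(0)$ is the whole of Minkowski space,
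and $g(3)$ is curved where $f(u)\neq0$.

Finally, every causal curve of $g(\epsilon)$ is causal for
$2\,du\,dv+\frac14|dz|^2$. This comparison spacetime is Minkowski space or
its causally convex part $u>-\epsilon$, so it is globally hyperbolic. Hence
so is $g(\epsilon)$.

(iii) With coordinates $(x,y)$ on $\R^2$, take
\begin{equation}
u=(1-\epsilon)x+\epsilon e^y,\qquad v=(1-\epsilon)y-\epsilon x .
\end{equation}
The Jacobian is $(1-\epsilon)^2+\epsilon^2e^y>0$. For $\epsilon\neq1$, the
identity
$$\epsilon u+(1-\epsilon)v=(1-\epsilon)^2y+\epsilon^2e^y$$
shows that each $(u,v)\in\R^2$ determines a unique $y$ and then a unique
$x$. So $(u,v)$ is a diffeomorphism onto the plane.

Let $p>0$ be smooth, with $p-1$ not identically zero and compactly supported
in $u<0$. Put $P_A=1$ for $\epsilon\leq1$ and $P_A=p(u)$ for $\epsilon\geq1$.
This is smooth, because $u>0$ near $\{1\}\times\R^2$. The members with
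$\epsilon<1$ are Minkowski space, and those with $\epsilon>1$ are curved.
Along a geodesic of the latter, with affine parameter $s$, the function $u$
is affine, $p^2\,dz/ds$ is constant, and
$$d^2v/ds^2=pp'\,|dz/ds|^2 .$$
These equations can be integrated for all $s$, so those members are
complete.

(iv) Let $(\alpha_1,\alpha_2,\alpha_3)=(\frac23,\frac23,-\frac13)$, and take
the Kasner tetrad
$$e^i=(t+\epsilon)^{\alpha_i}dx^i,\qquad e^4=dt,\qquad a^i=0,\qquad
a^4=-1 .$$
Then $\omega^i{}_4=\alpha_i\,e^i/(t+\epsilon)$, and Eq.\ (\ref{tetrad})
holds. The Kretschmann scalar is $\frac{64}{27}(t+\epsilon)^{-4}$. For
$1\leq t\leq2$, its ranges at $\epsilon=0$ and $\epsilon=2$ are disjoint.
This completes the proof.

\section{Discussion}

The generator of a type (b) transformation is an infinitesimal
diffeomorphism, but its integral curves can enter $M$ from infinity at a
finite value of the parameter, and they can bring new geometry with them.
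Theorem 1 gives conditions under which this changes nothing physical. Its
first part also shows that the common extension sought in Ref.\ 3 always
exists if one gives up the Hausdorff axiom. Theorem 3(i) shows that the
axiom cannot be restored by assuming analyticity, two dimensions, or a
generator without zeros.

Each of the two views described in Sec.\ I thus has a range of validity. A
family of analytic metrics can only continue its initial member
analytically, which confirms the conclusion of Ref.\ 3 that no new analytic
local solution arises in this way. In the smooth category, every vacuum
metric on $\R^4$ is a type (b) transform of Minkowski space. This is not a
practical method of solving the field equations, because Eq.\
(\ref{tetrad}) does not determine the family from the prescribed objects.
Taking $f=0$ in the proof of Theorem 3(ii) gives a second, flat, family with
the same initial tetrad and the same $a^b$.

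Two questions are not settled here. Theorem 1 covers all families and the
examples of Theorem 3 are rigid, but the constructions in Theorem 2 let the
$a^b$ depend on $\epsilon$, and we have not determined the classes generated
by rigid families alone. We have also not classified vacuum metrics under
$\sim$ on noncompact manifolds other than $\R^n$.

\section*{References:}
\begin{enumerate}
\item M.\ \gurses, Phys.\ Rev.\ Lett.\ {\bf 70}, 367 (1993).
\item C.\ G.\ Torre and I.\ M.\ Anderson, Phys.\ Rev.\ Lett.\ {\bf 70}, 3525
(1993); I.\ M.\ Anderson and C.\ G.\ Torre, Commun.\ Math.\ Phys.\
{\bf 176}, 479 (1996).
\item I.\ Hauser and F.\ J.\ Ernst, {\em \gurses' Type (b) Transformations
are Neighborhood-Isometries}, arXiv:gr-qc/9304013.
\item A.\ Haefliger, Topology {\bf 9}, 183 (1970); J.\ Pasternack, Proc.\
Sympos.\ Pure Math.\ {\bf 27}, Part 1, 303 (1975).
\item D.\ Garfinkle and S.\ G.\ Harris, Class.\ Quantum Grav.\ {\bf 14}, 139
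(1997); P.\ T.\ Chru\'sciel, {\em On completeness of orbits of Killing
vector fields}, arXiv:gr-qc/9304029. On the Cauchy property of compact
spacelike hypersurfaces, see also R.\ Budic, J.\ Isenberg, L.\ Lindblom and
P.\ B.\ Yasskin, Commun.\ Math.\ Phys.\ {\bf 61}, 87 (1978).
\item Y.\ Mao and Z.\ Tao, {\em Localized initial data for Einstein
equations}, arXiv:2210.09437. Earlier localized gluing theorems include
Ref.\ 12; P.\ T.\ Chru\'sciel, J.\ Isenberg and D.\ Pollack, {\em Initial
data engineering}, arXiv:gr-qc/0403066; and A.\ Carlotto and R.\ Schoen,
Invent.\ Math.\ {\bf 205}, 559 (2016).
\item Y.\ Eliashberg and N.\ Mishachev, {\em Introduction to the
$h$-Principle} (American Mathematical Society, Providence, 2002),
Sec.\ 4.3.
\item S.\ B.\ Angenent, Proc.\ Roy.\ Soc.\ Edinburgh A {\bf 115}, 91 (1990).
\item Y.\ Four\`es-Bruhat, Acta Math.\ {\bf 88}, 141 (1952); Y.\
Choquet-Bruhat and R.\ Geroch, Commun.\ Math.\ Phys.\ {\bf 14}, 329 (1969).
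\item A.\ N.\ Bernal and M.\ S\'anchez, Commun.\ Math.\ Phys.\ {\bf 243},
461 (2003); {\bf 257}, 43 (2005).
\item M.\ W.\ Hirsch, {\em Differential Topology} (Springer-Verlag, New
York, 1976), Chap.\ 8, Sec.\ 3.
\item J.\ Corvino, Commun.\ Math.\ Phys.\ {\bf 214}, 137 (2000).
\end{enumerate}

\end{document}
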